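\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BI}{\mathcal{BI}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\SMod}{{\rm SMod}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Abelianizations of braid groups of odd level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper $m$ is always an odd positive integer and $n$ is an integer with $n\ge 9$. The braid group $B_n$ moves the branch points of the hyperelliptic curve $y^2=(x-x_1)\cdots(x-x_n)$, and so it acts on the homology of this curve. Up to a trivial factor of rank one, this action is the Burau representation $B_n\to GL_n(\Z)$ at $t=-1$.

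The BRAID TORELLI GROUP $\BI_n$ is the kernel of this representation, and the LEVEL $m$ BRAID GROUP is
$$B_n[m]=\ker\big(B_n\to GL_n(\Z/m\Z)\big).$$
The image of the representation was described by A'Campo (\cite{AC}). Generators were found for $\BI_n$ by Brendle, Margalit and Putman (\cite{BMP}) and for $B_n[m]$ by Banerjee and Huxford (\cite{BH}, see also \cite{Waj} for prime level).

Less is known about abelianizations. In level $2$ one gets the pure braid group (\cite{Arn}), for which the answer is classical. Kordek and Margalit computed the first Betti number in level $4$ and raised the problem of understanding the homology for other levels (\cite{KM}). For odd level, some abelian quotients are constructed in \cite{Sty}. The recent preprint \cite{FG}, which we do not use, gives a finite generation theorem for the abelianization of the hyperelliptic Torelli group, with consequences for $B_n[m]$. As far as we know, the abelianization of $B_n[m]$ for large $n$ has not been determined for any odd $m>1$.

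We determine it for every odd $m$ and every $n\geq 9$ (theorem \ref{main}):
$$H_1(B_n[m],\Z)\cong\Z\oplus(\Z/m\Z)^{\binom n2+\binom n3+2\binom n4-1}.$$
Moreover three explicit homomorphisms detect all of it: the exponent sum, the Burau matrix modulo $m^2$, and a version modulo $m$ of the second Johnson homomorphism. Some lower bound on $n$ is necessary, since $B_3[m]$ maps onto a non-abelian free group for $m\geq 3$. We do not claim that $9$ is the best bound, and we do not treat even levels.

The LEVEL $m$ HYPERELLIPTIC MAPPING CLASS GROUP $\SMod_g[m]$ is the fundamental group of the moduli stack $\HH_g[m]$ of complex hyperelliptic curves of genus $g$ with a level $m$ structure. Put $d_g=4g+2$ for $g$ even and $d_g=8g+4$ for $g$ odd. For $g\ge 4$ we prove (theorem \ref{closed}) that
$$H_1(\SMod_g[m],\Z)\cong \Z/md_g\Z\oplus(\Z/m\Z)^{\frac{g^2(4g^2-1)}{3}+2g-1}.$$
This gives the torsion subgroup of $\Pic(\HH_g[m])$ (corollary \ref{pic}). For $m=1$ the Picard group was computed by Arsie and Vistoli (\cite{AV}), while the level covers were studied by Kordek (\cite{Kor}).

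For the level $m$ subgroup of the full mapping class group, the corresponding problem was solved by Perron, Putman and Sato (\cite{Per}, \cite{Put}, \cite{Sat}). They start from Johnson's computation of the abelianization of the Torelli group (\cite{Joh}). We follow their general plan, but we have to supply a substitute for Johnson's theorem. We regard the classes of the generators of $\BI_n$ as values of a function on symplectic submodules modulo $m$, and we show that one relation among braids on six strands forces this function to be quadratic.

Here is the plan of the paper. In section 2 we fix the notation, state the known results that we need and draw some first consequences for nine strands.

Section 3 is the heart of the proof. We establish the relation (proposition \ref{relation}) and solve the resulting functional equation (proposition \ref{poly}).

In section 4 we construct the Johnson homomorphism modulo $m$ (proposition \ref{johnson}), which bounds the abelianization from below. In section 5 we bound it from above by counting generators, and the two bounds agree.

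Section 6 passes from braids to closed surfaces, and the last section contains the application to Picard groups.

\section{Generalities about braid groups of odd level}

Put $R=\Z/m\Z$ and $\Z'=\Z[1/2]$. Take $n+1$ points on a circle, numbered cyclically. For $S\subset\{1,\dots,n\}$ let $D_S$ be a thin neighborhood of the convex hull of $S$, and let $c_S$ be its boundary. We view $B_n$ as the mapping class group of the marked disc $D=D_{\{1,\dots,n\}}$. It is generated by the half-twists $\sigma_i$ about the chords $\{i,i+1\}$. We denote by $\eps:B_n\to\Z$ the exponent sum and by $T_c$ the Dehn twist about a curve $c$. If $c$ surrounds $k$ points we call it a \emph{$k$-curve}; then $\eps(T_c)=k(k-1)$.

Let $\Sigma$ be the double cover of a larger disc branched at all the $n+1$ points, with base point over the last one. The chord from $n+1$ to $i$ lifts to a loop $y_i$. These loops form a free basis of $\pi_1(\Sigma)$, and the covering involution inverts each of them. Their classes $e_i$ form a basis of $E=H_1(\Sigma,\Z)$ and, for suitable orientations, $\langle e_i,e_j\rangle=1$ for $i<j$. The half-twist about the chord $\{i,j\}$ acts as the transvection along $e_i-e_j$, so that $E$ is the Burau representation at $t=-1$ (see \cite[sect. 2]{BH}).

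Let $U_S\subset E$ be spanned by the $e_i-e_j$ with $i,j\in S$, and put $H=U_{\{1,\dots,n\}}$. If $|S|$ is odd, $U_S$ is unimodular. If $|S|$ is even, its radical is spanned by the alternating sum $z_S$ of the $e_i$, $i\in S$, and $T_{c_S}$ acts as the square of the transvection along $z_S$. One of $H$ and $E$ is unimodular, hence the form embeds $H$ in $E^*$ as a direct summand.

The preimage of a $(2h+1)$-curve $c$ bounds a surface of genus $h$, with homology $V_c\subset H$. The twist $T_c$ acts as $-1$ on $V_c$ and trivially on $V_c^\perp$, so $T_c^2\in\BI_n$. We put $\omega_c=\sum a_i\wedge b_i\in\ext^2H$, where $a_i,b_i$ is a symplectic basis of $V_c$.

\begin{rem}\label{convex}
We will use two elementary facts about convex hulls.
\begin{itemize}
\item[(i)] If $S$ contains both or none of $i,i+1$, then $\sigma_i$ preserves $D_S$. Otherwise one of $\sigma_i^{\pm1}$ carries $D_S$ to $D_{S'}$, where $S'$ is obtained by exchanging $i$ and $i+1$.
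\item[(ii)] Let $S=\{i<j<k<l\}$, $x=e_i-e_j$, $y=e_j-e_k$ and $z=x+e_k-e_l$. For a $3$-curve $c\subset D_S$ the module $V_c$ has a basis $x+\alpha z$, $y+\beta z$. The four triangles in $S$ give $(\alpha,\beta)\in\{-1,0\}\times\{0,1\}$. Applying to the triangle $\{i,j,k\}$ the powers of the half-twists about $\{i,l\}$ and $\{k,l\}$, we get all the pairs $(\alpha,0)$ and $(0,\beta)$.
\end{itemize}
\end{rem}

\begin{teo}\label{known}
The following statements hold.
\begin{itemize}
\item[(i)] (A'Campo, \cite{AC}) The image of $B_{2k+1}$ in $\Sp_{2k}(\Z)$ contains the principal congruence subgroup $\Sp_{2k}(\Z)[2]$. Hence it maps onto $\Sp_{2k}(\Z/d\Z)$ for $d$ odd.
\item[(ii)] (Brendle-Margalit-Putman, \cite[theo. C]{BMP}) $\BI_n$ is generated by the elements $T_c^2$, where $c$ runs over the $3$-curves and the $5$-curves.
\item[(iii)] (Banerjee-Huxford, \cite[sect. 1 and 5]{BH}) $B_n[m]$ is generated by $\BI_n$ and the $m$-th powers of half-twists. Moreover, the square of the transvection along any $v\in H$ is induced by a braid.
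\item[(iv)] (Sato, \cite{Sat}) For $d$ even, the commutator subgroup of $\Sp_8(\Z)[d]$ is the Igusa group of level $(d^2,2d^2)$. In particular it contains $\Sp_8(\Z)[2d^2]$.
\item[(v)] (Stein, \cite{Ste}, see also \cite{Put}) $H_2(\Sp_8(\Z/d\Z),\Z)=0$ for $d$ odd.
\end{itemize}
\end{teo}

Put $\Gamma=B_n[m]$ and $M=H_1(\Gamma,\Z)$. This is a finitely generated abelian group on which $B_n$ acts by conjugation, and $\sigma_i^m$ acts trivially. For a curve $c$ surrounding an odd number of points, let $\tau(c)\in M$ be the class of $T_c^2$. We consider the submodules
$$A_1\subset A\subset M[1/2],$$
where $A_1$ is spanned over $\Z'$ by the $\tau(c)$ for all $3$-curves, and $A$ by the $\tau(c)$ for all $3$-curves and $5$-curves. By theorem \ref{known}(ii), $A$ is the span of the image of $\BI_n$.

The map $b\mapsto (b-1)/m$ is a homomorphism $\Gamma\to{\rm End}(E/mE)$. By theorem \ref{known}(iii) it gives
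$$\rho:M\to\Sym^2(H/mH)\subset{\rm End}(E/mE).$$
Up to a global sign, $\rho$ sends the $m$-th power of the half-twist about an arc of class $v$ to $v^2$.

\begin{rem}\label{transfer}
If $|S|=9$, the inclusion $D_S\subset D$ maps $B_9[m]$ into $B_n[m]$. So a relation in $H_1(B_9[m],\Z)$ gives a relation in $M$ for every $n\geq 9$. Whenever at most nine points are involved, we will apply in this way the results proved for $n=9$.
\end{rem}

For $n=9$ we write $V=H/mH$. This is a symplectic $R$-module of rank $8$ and $B_9/\Gamma=\Sp(V)$. A free submodule is called \emph{symplectic} if the form is unimodular on it, and a vector is \emph{primitive} if it belongs to a basis.

\begin{lem}\label{nine}
Let $n=9$.
\begin{itemize}
\item[(i)] $\eps$ identifies the coinvariants $M_{B_9}$ with $\Z$.
\item[(ii)] The quotient of $M$ by the image of $\BI_9$ is $C\oplus\Sym^2V$, where $C$ is a finite $2$-group with trivial action and the second projection is $\rho$.
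\item[(iii)] There is an $\Sp(V)$-equivariant function $P\mapsto\tau(P)\in M$ on the symplectic submodules $P\subset V$ of rank $2$ or $4$ such that $\tau(c)=\tau(V_c/mV_c)$ for all $3$-curves and $5$-curves.
\end{itemize}
\end{lem}
\begin{proof}
(i) By the five-term exact sequence and theorem \ref{known}(v), $M_{B_9}$ injects into $H_1(B_9,\Z)=\Z$. The image contains $m$, $12$ and $40$.

(ii) The group $\Gamma/\BI_9$ contains $\Sp_8(\Z)[2m]$, so its commutator subgroup contains $\Sp_8(\Z)[8m^2]$ by theorem \ref{known}(iv). Its image modulo $8m^2$ is the product of the image $G$ of $B_9$ modulo $8$ and of $\ker(\Sp_8(\Z/m^2\Z)\to\Sp_8(R))=\Sym^2V$. Take for $C$ the abelianization of $G$. It is generated by $\sigma_1$, hence killed by $8$, and $B_9$ acts on $G$ by inner automorphisms.

(iii) Let $c=c_{\{1,\dots,2h+1\}}$ with $h=1$ or $2$. Since $\Sp(V)$ is transitive on the symplectic submodules of rank $2h$, it suffices to show that the stabilizer of $c$ maps onto $\Sp(V_c\otimes R)\times\Sp(V_c^\perp\otimes R)$, the complement being taken in $H$. For the first factor this is theorem \ref{known}(i). The complement has the basis
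$$z_{\{1,\dots,2h+2\}},\quad e_{2h+2}-e_{2h+3},\quad\dots,\quad e_8-e_9,$$
which up to signs has the same intersection matrix as the basis $e_i-e_{i+1}$ for $9-2h$ strands. The stabilizer of $c$ induces the squares of the transvections along these vectors, hence modulo $m$ the transvections themselves. So theorem \ref{known}(i) applies again.
\end{proof}

\section{Dehn twists and their functional equation}

In this section $n=9$. We write $\tau(u_1,\dots,u_k)$ for the value of $\tau$ on the span of $u_1,\dots,u_k$. It is convenient to use on $V$ the form $u\cdot v=2\langle u,v\rangle$. A \emph{frame} is a tuple $(a,w,x,y,z)$ of vectors of $V$ with $a\cdot w=x\cdot y=1$, all the other pairs orthogonal, and $z$ primitive. The group $\Sp(V)$ is transitive on frames.

For a primitive $a\in V$, let $\PP_a$ be the set of symplectic planes containing $a$. We identify it with $\{w: a\cdot w=1\}/Ra$, an affine space under $a^\perp/Ra$. Every translation of $\PP_a$ is induced by an element of $\Sp(V)$ fixing $a$.

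The next relation is obtained by pushing a pair of marked points around the others. Such subgroups were studied by Brendle and Margalit in \cite{BM1} and \cite{BM2}.

\begin{pro}\label{relation}
Put $\kappa=3/2\in R$. For every frame we have in $M$
\begin{equation}\label{star}
\begin{aligned}
&\sum_\pm\big(\tau(a,w+\kappa z,x,y\pm z)-\tau(x\pm a,y\pm z)-\tau(a,w+\kappa z\pm x)\big)\\
=&\sum_\pm\big(\tau(a,w-\kappa z,x\pm z,y)-\tau(x\pm z,y\pm a)-\tau(a,w-\kappa z\pm y)\big),
\end{aligned}
\end{equation}
where each sum has two summands, one with all upper signs and one with all lower signs.
\end{pro}
\begin{proof}
It is enough to treat one frame. Put $a=(e_1-e_2)/2$. Let $\gamma_1,\dots,\gamma_4$ be the Dehn twists about the triangles $\{1,2,p\}$, $p=3,4,5,6$. They commute with $\sigma_1$. Numbering them by increasing or by decreasing $p$, according to the orientation conventions, we have the generalized lantern relation
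\begin{equation}\label{lantern}
\gamma_i\gamma_j\gamma_k=\sigma_1^4\,T_{c^+}T_{c}^{-1}\qquad(i<j<k).
\end{equation}
Here $c$ surrounds the convex hull of the three corresponding points $p$, and $c^+$ surrounds the convex hull of these and of $1,2$.

Let $u_i\in\PP_a$ be the plane of the triangle defining $\gamma_i$. It is represented by $e_2-e_p$. The twist $\gamma_i$ acts on $\PP_a$ as the reflection $u\mapsto 2u_i-u$, the class of $\gamma_i^2$ is $\tau(u_i)$, and $\sigma_1$ acts trivially on $\PP_a$.

Let $\Pi\subset\PP_a$ be an affine plane with symplectic direction, and let $u\in\Pi$. The members of $\Pi$ span a symplectic module $N_\Pi$ of rank $4$, and we put
$$\theta(\Pi,u)=\tau(N_\Pi)-\tau(N_\Pi\cap u^\perp).$$
Let $\Pi_{ijk}$ be the plane through $u_i,u_j,u_k$, so that $N_{\Pi_{ijk}}=V_{c^+}\otimes R$. The right side of (\ref{lantern}) acts on $\PP_a$ as the reflection in the point $(V_{c^+}\cap V_c^\perp)\otimes R$, and the left side as the reflection in $u_i-u_j+u_k$. So these two points agree, and
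\begin{equation}\label{hexagon}
\text{the class of }(\gamma_i\gamma_j\gamma_k)^2\sigma_1^{-8}\text{ is }\theta(\Pi_{ijk},u_i-u_j+u_k).
\end{equation}
By conjugation, (\ref{hexagon}) also holds for the cyclic permutations of an increasing triple.

Write $i$ for $\gamma_i$ and consider the words $X=23124134$ and $X'=34231241$. We have the identity
$$(231)^2(134)^2=(2312)(3113)(2312)^{-1}\,X.$$
The class of $3113$ is $\tau(2u_3-u_1)+\tau(u_3)$, and $2312$ acts as the translation by $2(u_1-u_3)$. Hence $X\sigma_1^{-16}$ lies in $\BI_9$ and has class
$$\Theta=\theta(\Pi_{123},u_1+u_2-u_3)+\theta(\Pi_{134},u_1-u_3+u_4)-\tau(u_1)-\tau(2u_1-u_3).$$
Shifting the indices cyclically, we see that $X'\sigma_1^{-16}$ has class
$$\Theta'=\theta(\Pi_{234},u_2+u_3-u_4)+\theta(\Pi_{124},u_1+u_2-u_4)-\tau(u_2)-\tau(2u_2-u_4).$$
But $X'=(34)X(34)^{-1}$, so $\Theta'$ is the translate of $\Theta$ by $2(u_3-u_4)$.

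Now let $w$ represent $(u_1+u_2+u_3+u_4)/4$ and put
$$x=\tfrac12(u_3-u_1),\qquad y=\pm\tfrac12(u_4-u_2),\qquad z=\tfrac12(u_1-u_2+u_3-u_4),$$
taking the representatives modulo $a$ that are orthogonal to $w$. For one choice of the sign, $(a,w,x,y,z)$ is a frame. We have $\{u_1,u_3\}=\{w+z/2\pm x\}$ and $\{u_2,u_4\}=\{w-z/2\pm y\}$.

Translate $\Theta$ by $2(u_3-w)$. The two points in the last terms become $w+\kappa z\pm x$. The two affine planes pass through $w+\kappa z$, have directions spanned by $x$ and $y\pm z$, and are marked at $w+z/2\mp y$. The orthogonal complement of the marked point in the corresponding module of rank $4$ is spanned by $x\pm a$ and $y\pm z$. So we get the left side of (\ref{star}). In the same way the translate of $\Theta'$ by $2(u_4-w)$ is the right side, and these two translates are equal.
\end{proof}

Functions on an abelian group, or on an affine space under it, form a module over the group ring. We write $t^h$ for the translation by $h$. A function has \emph{degree} $\le d$ if every product of $d+1$ operators $t^h-1$ kills it.

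\begin{pro}\label{poly}
Let $N\subset V$ be symplectic of rank $4$ and let $z\in N^\perp$ be primitive. For $\lambda\in N^*$ put $N_\lambda=\{u+\lambda(u)z:u\in N\}$.
\begin{itemize}
\item[(i)] For primitive $\lambda$, the function $k\mapsto\tau(N_{k\lambda})$ has degree $\le3$.
\item[(ii)] For every primitive $a\in V$, the function $\tau$ has degree $\le2$ on $\PP_a$. Hence
$$q(a,h)=\tau(a,w+h)+\tau(a,w-h)-2\tau(a,w)\qquad(a\cdot w=1)$$
does not depend on $w$ and is a quadratic form in $h\in a^\perp/Ra$.
\item[(iii)] If $a,h$ is a basis of an isotropic direct summand of $V$, then $q(a,h)=q(h,a)$ in $M[1/2]$.
\item[(iv)] The function $\lambda\mapsto\tau(N_\lambda)\in A/A_1$ is affine, and the differences of its values are killed by $3$.
\end{itemize}
\end{pro}
\begin{proof}
The point is to show that (\ref{star}) remains true for $z=0$. For this we first bound the degrees of its terms, eliminating them one at a time by difference operators, as is usual for functional equations of Fr\'echet type.

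Choose a symplectic basis $a,w,x,y$ of $N$, with dual basis $a^*,w^*,x^*,y^*$, and a Lagrangian summand $L\cong R^2$ of $N^\perp$. Every vector of $N^\perp$ lies in some such $L$. For a symplectic $P\subset N$ and $\varphi\in\Hom(N,L)=N^*\otimes L$ put $\tau_P(\varphi)=\tau((1+\varphi)P)$. For a submodule $Q\subset N^*$, let $\jj(Q)$ be the ideal of $\Z[N^*\otimes L]$ generated by the $t^{\lambda h}-1$ with $\lambda\in Q$, $h\in L$. Put $\jj(\lambda)=\jj(R\lambda)$. Then $\jj(Q+Q')=\jj(Q)+\jj(Q')$, and $\jj(\lambda)$ kills $\tau_P$ if $\lambda$ vanishes on $P$.

The images of $a,w,x,y$ under $1+\varphi$ form a frame with any primitive $z\in L$. For this frame (\ref{star}) reads
\begin{equation}\label{four}
F_1(\varphi+\mu_1z)+F_2(\varphi+\mu_2z)=F_3(\varphi+\mu_3z)+F_4(\varphi+\mu_4z),
\end{equation}
where $\mu_{1,2}=\kappa w^*\pm y^*$, $\mu_{3,4}=-\kappa w^*\pm x^*$ and
\begin{align*}
F_1&=\tau_N-\tau_{(x+a,y)},&F_2&=\tau_N-\tau_{(x-a,y)}-\tau_{(a,w+x)}-\tau_{(a,w-x)},\\
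F_3&=\tau_N-\tau_{(x,y+a)},&F_4&=\tau_N-\tau_{(x,y-a)}-\tau_{(a,w+y)}-\tau_{(a,w-y)}.
\end{align*}

\emph{Step 1: for every primitive $\lambda\in N^*$, the ideal $\jj(\lambda)^3\jj(\lambda^\perp)$ kills $\tau_N$.} Here $N^*$ carries the dual form.

Put $\lambda_j=\mu_j-\mu_1$, so that $F_1(\varphi)=\sum_{j=2}^4\pm F_j(\varphi+\lambda_jz)$. Given $h_2,h_3,h_4\in L$, choose $z$ such that $z-\sum_{j\in T}h_j$ is primitive for all $T\subset\{2,3,4\}$. This is possible because, for each prime $p\mid m$, we have to avoid at most $8$ of the $p^2\geq 9$ residues in $L/pL$. Evaluate the equation at
$$\Big(\varphi+\sum_{j\in T}\lambda_jh_j,\ z-\sum_{j\in T}h_j\Big)$$
and take the alternating sum over $T$. The argument of $F_j$ does not depend on whether $j\in T$, so the right side cancels. Thus $\jj(\lambda_2)\jj(\lambda_3)\jj(\lambda_4)$ kills $F_1$. Since $\jj(w^*)$ kills $F_1-\tau_N$, the annihilator of $\tau_N$ contains
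$$\jj(y^*)\,\jj(\xi_+)\,\jj(\xi_-)\,\jj(w^*),\qquad \xi_\pm=3w^*+y^*\pm x^*.$$

This annihilator is stable under $\Sp(N)$, because $\tau$ is equivariant. So in such a product we may enlarge one factor by applying to it any automorphisms that preserve the product of the other factors. The plane $Q$ spanned by $\xi_\pm$ is symplectic and orthogonal to $w^*$, and $y^*=(\xi_++\xi_-)/2-3w^*$. Let $g$ be the identity on $Q^\perp$ and send $\xi_+\mapsto\xi_-\mapsto-\xi_+$. Then $y^*-g^2y^*=\xi_++\xi_-$ and $gy^*-g^3y^*=\xi_--\xi_+$, so we may replace $\jj(y^*)$ by $\jj(Q)$. Next we use the transvection along $\xi_+$, then $\Sp(Q)$, and then $\Sp(Q^\perp)$. We find that $\jj(Q)^3\jj(Q^\perp)$ kills $\tau_N$.

By transitivity this holds for every symplectic plane $Q\subset N^*$. The complements of the planes containing $\lambda$ span $\lambda^\perp$. This proves step 1, and with it (i).

\emph{Step 2: if $a',w'\in N$ and $a'\cdot w'=1$, then $h\mapsto\tau(a',w'+h)$ has degree $\le4$ on $L$.}

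Fix $z$ and apply $\jj(w^*)^3\jj(x^*)\jj(w^*+x^*)$ to (\ref{four}). By step 1 this kills $\tau_N$. One of $w^*$, $x^*$, $w^*+x^*$ vanishes on each plane in (\ref{four}) other than $(a,w+x)$. So the ideal kills $\tau_{(a,w+x)}$ too. The three functionals vanish on $a$ and take unit values on $w+x$. This is the assertion for the pair $(a,w+x)$, and the general case follows by equivariance.

\emph{Step 3: proof of (ii).} A function of degree $\le3$ on $L$ that vanishes on the primitive vectors also vanishes at $0$. Indeed, take a basis $h_1,h_2$ of $L$ and apply $(t^{h_1}-1)^2(t^{h_2}-1)^2$ at $0$: as $m$ is odd, all the other points that occur are primitive.

Let $G(w,z)$ be the difference of the two sides of (\ref{star}). It is defined for all $z\in L$ and vanishes for primitive $z$. Fix $h\in L$ and consider $G(w+h,z)-G(w,z)$ as a function of $z$. The terms not involving $w$ cancel. The others have degree $\le3$ by steps 1 and 2. Hence $G(w+h,0)=G(w,0)$.

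We now let $N$, its basis and $L$ vary, keeping $a$ fixed. It follows that $\tau|_{\PP_a}$ is killed by
$$(t^h-1)(t^x+t^{-x}-t^y-t^{-y})=t^{-x}(t^h-1)(t^{x+y}-1)(t^{x-y}-1)$$
for all $x,y,h\in a^\perp/Ra$ with $x\cdot y=1$ and $h$ orthogonal to $x,y$. The ideal $(t^v-1)$ does not change when $v$ is multiplied by a unit. Therefore
\begin{equation}\label{three}
(t^h-1)(t^u-1)(t^v-1)\,\tau|_{\PP_a}=0
\end{equation}
whenever $u\cdot v$ is a unit and $h$ is orthogonal to $u,v$.

If two of $h,u,v$ are fixed, the values of the third for which (\ref{three}) holds form a subgroup. Let $h,u$ be a basis of an isotropic summand. The vectors $v\in h^\perp$ with $u\cdot v=1$ span $h^\perp$, so (\ref{three}) holds for $v\in h^\perp$. By symmetry it holds for $v\in u^\perp$, hence for all $v$. Comparing $h$ with $h+u$, we see that it also holds for $h=u$ and all $v$. Among any three members of a symplectic basis of $a^\perp/Ra$, two are equal or orthogonal. So (\ref{three}) always holds, which is (ii).

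\emph{Step 4: proof of (iii).} By step 1 and (ii), $G(w,z)$ has degree $\le3$ in $z$. So $G(w,0)=0$, that is
$$q(y,a)-q(x,a)=q(a,y)-q(a,x).$$
Put $d(x,a)=q(x,a)-q(a,x)$. Let $a,x,x'$ be a basis of an isotropic summand and choose $y\in a^\perp$ with $x\cdot y=x'\cdot y=1$. Then $d(x,a)=d(y,a)=d(x',a)$. Using this for all orderings of $a,x,x'$, together with antisymmetry, we get
$$d(x,a)=-d(a,x')=-d(x,x')=d(x',x)=d(a,x)=-d(x,a).$$

\emph{Step 5: proof of (iv).} Write $[v]=t^v+t^{-v}\in\Z'[N^*]$. Modulo $A_1$, equation (\ref{four}) for $\varphi\in N^*\otimes z$ says that our function is killed by
\begin{equation}\label{modA}
t^{\kappa w^*}[y^*]-t^{-\kappa w^*}[x^*].
\end{equation}
Add the same operator for the basis $-a,-w,x,y$. The sum is $[\kappa w^*]([y^*]-[x^*])$. Its first factor is invertible, because $1+s$ divides $2$ when $s$ has odd order. As in step 3, it follows that $(t^u-1)(t^v-1)$ kills the function whenever $u\cdot v$ is a unit, and hence for all $u,v$. So the function is affine. Now (\ref{modA}) acts on it as $6(t^{w^*}-1)$, and $w^*$ is an arbitrary primitive element.
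\end{proof}

\section{The Johnson homomorphism modulo $m$ and its target}

We return to any $n\ge9$. Let $\Lambda$ be the quotient of $\Sym^2(\ext^2H)\otimes\Z'$ by the Pl\"ucker relations
$$(a\wedge b)(c\wedge d)-(a\wedge c)(b\wedge d)+(a\wedge d)(b\wedge c)=0.$$
Take the basis $u_i=e_i-e_n$ of $H$ and write $(ij)=u_i\wedge u_j$. Then $\Lambda$ is free, with a basis made of the monomials $(ij)^2$ and $(ij)(ik)$ and, for $i<j<k<l$, of $(ij)(kl)$ and $(il)(jk)$. Its rank is
$$r=\binom{n-1}2+3\binom{n-1}3+2\binom{n-1}4=\binom n3+2\binom n4.$$
We define linear maps $\eps:\Lambda\to\Z'$ and $\iota:\Lambda\to H^{\otimes4}\otimes\Z'$ by sending $(a\wedge b)(c\wedge d)$ respectively to
\begin{gather*}
4\big(2\langle a,b\rangle\langle c,d\rangle+\langle a,c\rangle\langle b,d\rangle-\langle a,d\rangle\langle b,c\rangle\big),\\
\tfrac12\big(a\otimes[[c,d],b]-b\otimes[[c,d],a]+c\otimes[[a,b],d]-d\otimes[[a,b],c]\big).
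\end{gather*}
Both formulas respect the Pl\"ucker relations, the second by the Jacobi identity. For a $(2h+1)$-curve we get
$$\eps(\omega_c^2)=4h(2h+1)=\eps(\tau(c)).$$
In particular $\eps$ maps $\Lambda$ onto $\Z'$. Let $\Lambda_0$ be its kernel, and let $\Lambda_1$ be the span of the $\omega_c^2$ for all $3$-curves.

\begin{lem}\label{lattice}
\begin{itemize}
\item[(i)] $\Lambda/\Lambda_1\cong(\Z/3\Z)^{\binom{n-1}4}$, and this group is generated by the $\omega_c^2$ for $5$-curves $c$.
\item[(ii)] $\iota$ is injective modulo every odd integer.
\end{itemize}
\end{lem}
\begin{proof}
(i) By remark \ref{convex}(ii), for $|S|=4$ the squares $\omega_c^2$ with $c\subset D_S$ span $\Sym^2(\ext^2U_S)\otimes\Z'$. Taking $n\in S$, we see that $\Lambda_1$ contains the monomials with at most three indices. Now take $S=\{i<j<k<l\}$ with $l<n$, and put $X=(ij)(kl)$, $Y=(il)(jk)$. Modulo the previous monomials,
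$$\big((u_i-u_j)\wedge(u_k-u_l)\big)^2\equiv2(X+2Y),\qquad\big((u_j-u_k)\wedge(u_i-u_l)\big)^2\equiv-2(2X+Y).$$
So $\Lambda/\Lambda_1$ is generated by $\binom{n-1}4$ elements killed by $3$. The exterior product induces a map $\Lambda/\Lambda_1\to\ext^4(H/3H)$. It sends $\omega_c^2$, for $c=c_{\{i,j,k,l,n\}}$, to $\pm2\,u_i\wedge u_j\wedge u_k\wedge u_l$. Hence it is an isomorphism.

(ii) It suffices to work modulo an odd prime, and in one multidegree with respect to the $u_i$ at a time. In $\iota((ij)^2)$ the term with first factor $u_i$ is $u_i\otimes[[u_i,u_j],u_j]$. In $\iota((ij)(ik))$ the term with first factor $u_k$ is $-\frac12u_k\otimes[[u_i,u_j],u_i]$. Both are nonzero. In $\iota(X)$ and $\iota(Y)$ the terms with first factor $u_l$ are $-\frac12u_l\otimes[[u_i,u_j],u_k]$ and $-\frac12u_l\otimes[[u_j,u_k],u_i]$, which are independent.
\end{proof}

By means of $\iota$ and of $H\subset E^*$, we regard $\Lambda/m\Lambda$ as a submodule of $\Hom(E,E^{\otimes3})\otimes R$. On $\BI_n$, the map in the next proposition is the reduction of the second Johnson homomorphism, whose value on a separating twist was computed by Morita (\cite{Mor}). The first Johnson homomorphism was extended to level subgroups in \cite{BFP}, \cite{Per} and \cite{Sat}. Here the involution allows us to do the same for the second one.

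\begin{pro}\label{johnson}
There is a homomorphism $J:M\to\Hom(E,E^{\otimes3})\otimes R$ such that $J(\tau(c))=\omega_c^2\in\Lambda/m\Lambda$ for every curve $c$ surrounding an odd number of points.
\end{pro}
\begin{proof}
Consider the quotient of $R[\pi_1(\Sigma)]$ by the fourth power of the augmentation ideal. The Magnus expansion $y_i\mapsto1+e_i+e_i^2/2$ identifies it with the tensor algebra of $E/mE$ modulo terms of degree $\geq4$. Since $y_i^{-1}\mapsto1-e_i+e_i^2/2$, the covering involution acts as $(-1)^k$ in degree $k$.

A braid $b$ acts by an automorphism that commutes with the involution. So for $u\in E/mE$ the element $b(u)$ has components of degrees $1$ and $3$ only. If $b\in\Gamma$, then $b(u)=u+J(b)(u)$ with $J(b)(u)$ of degree $3$, and $J$ is additive in $b$.

The braid $T_c^2$ lifts to the Dehn twist about the preimage of $c$. This twist conjugates the loops of the enclosed surface by the boundary word, whose expansion begins with $1\pm\sum[a_i,b_i]$, and it fixes the loops outside. Thus
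$$J(T_c^2)(u)=\pm\Big[\sum[a_i,b_i],\,u'\Big],$$
where $u'$ is the orthogonal projection of $u$ on $V_c$. This is $\pm\iota(\omega_c^2)$. The sign depends only on the orientation conventions, and we absorb it in $J$.
\end{proof}

\section{Braid group of level $m$ and its abelianization}

We denote by $I$ the augmentation ideal of $\Z[B_n]$. The proof of the theorem uses three counting lemmas, which are proved after it and independently of it.

\begin{teo}\label{main}
Let $m$ be odd and $n\ge9$.
\begin{itemize}
\item[(i)] There is an isomorphism $\Lambda/m\Lambda_0\to A$ that sends $\omega_c^2$ to $\tau(c)$ for every curve $c$ surrounding an odd number of points.
\item[(ii)] $\rho$ induces an isomorphism $M[1/2]/A\to\Sym^2(H/mH)$.
\item[(iii)] The homomorphism $(\eps,\rho,J)$ is injective on $M$, and
$$H_1(B_n[m],\Z)\cong\Z\oplus(\Z/m\Z)^{\binom n2+\binom n3+2\binom n4-1}.$$
\end{itemize}
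\end{teo}
\begin{proof}
(i) The main point is the following.

$\underline{CLAIM}$: If $\sum k_c\,\omega_c^2=0$ in $\Lambda$, with $k_c\in\Z'$ and $c$ running over finitely many $3$-curves and $5$-curves, then $\sum k_c\tau(c)=0$ in $A$.

We pass to level $3m$ and mark the corresponding objects with a tilde. The element $\tilde x=\sum k_c\tilde\tau(c)$ is killed by $\eps$ and by the surjection $\tilde J:\tilde A\to\Lambda/3m\Lambda$. By lemma \ref{lattice}(i) we have $3m\Lambda\subset m\Lambda_1$. So $\tilde J$ induces surjections
$$\tilde A/\tilde A_1\to\Lambda/\Lambda_1,\qquad\tilde A_1/m\tilde A_1\to\Lambda_1/m\Lambda_1\cong R^r.$$
By lemmas \ref{five} and \ref{triple}, applied in level $3m$, the sources are no larger than the targets. Hence both maps are bijective. The first one shows that $\tilde x\in\tilde A_1$. The second one shows that $\tilde x=m\tilde y$ with $\tilde y\in\tilde A_1$, and necessarily $\eps(\tilde y)=0$. The image of $\tilde y$ in $A_1$ is killed by $m$, by lemma \ref{triple} in level $m$. This proves the claim.

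By the claim and lemma \ref{lattice}(i) we get an equivariant surjection $\Lambda\to A$, compatible with $\eps$ and $J$. Its kernel is contained in $\Lambda_0\cap m\Lambda=m\Lambda_0$. A half-twist $\sigma$ satisfies $(\sigma-1)^2=0$ on $\ext^2H$, hence $(\sigma-1)^3=0$ on $\Lambda$ and on $A$. So on $A$ we have
\begin{equation}\label{order}
0=\sigma^m-1=\Big(1+\frac{m-1}2(\sigma-1)\Big)\,m(\sigma-1),
\end{equation}
and the first factor is invertible. Thus $m$ kills $IA$, which by lemma \ref{five} is the image of $\Lambda_0$. Hence the kernel is exactly $m\Lambda_0$, and $(\eps,J)$ is injective on $A$. If $c$ surrounds any odd number of points, then $\tau(c)$ and the image of $\omega_c^2$ lie in $A$ and have the same $\eps$ and $J$. So they are equal.

(ii) By theorem \ref{known}(iii), $M[1/2]/A$ is generated by the classes of the $m$-th powers of half-twists. Let $s_{jk}$ be the class attached to the chord $\{j,k\}$. For nine strands $\rho$ is injective on this quotient, by lemma \ref{nine}(ii). So for all $n$ we have $ms_{jk}=0$ and, if $\{j,k\}$ contains exactly one of $i,i+1$,
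$$(\sigma_i+\sigma_i^{-1}-2)s_{jk}=2s_{i,i+1}.$$
By remark \ref{convex}(i), the span of the $s_{jk}$ is stable under $B_n$, hence it is everything. Finally, the elements $(e_j-e_k)^2$ form a basis of $\Sym^2(H/mH)$.

(iii) By lemma \ref{away}, $M\cong\Z\oplus T$, where $T=\ker\eps$ is finite of odd order. So $M$ embeds in $M[1/2]$, and $(\eps,\rho,J)$ is injective by (i) and (ii). In particular $T$ is an $R$-module. Since $\eps(A)=\Z'$, we have $M[1/2]=A+T$. This gives an exact sequence
\begin{equation}\label{torsion}
0\to\Lambda_0/m\Lambda_0\to T\to\Sym^2(H/mH)\to0.
\end{equation}
Hence $T$ is free over $R$, of rank $r-1+\binom n2$.
\end{proof}

In the three lemmas we write $\tau_1=\tau(c_{\{1,2,3\}})$ and $\tau_2=\tau(c_{\{1,\dots,5\}})$. The class $\tau_1$ is fixed by all the $\sigma_i$ with $i\ne3$, and $\tau_2$ by all the $\sigma_i$ with $i\ne5$. The planes $\sigma_3^kU_{\{1,2,3\}}$ run along a line of $\PP_{e_1-e_2}$. The modules $\sigma_5^kU_{\{1,\dots,5\}}$ are of the form $N_{k\lambda}$, with $z=z_{\{1,\dots,6\}}$ and $\lambda$ primitive. So proposition \ref{poly} and remark \ref{transfer} give
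\begin{equation}\label{unipotent}
(\sigma_3-1)^3\tau_1=0,\qquad(\sigma_5-1)^4\tau_2=0\quad\text{in }M.
\end{equation}

\begin{lem}\label{away}
$\eps:M[1/m]\to\Z[1/m]$ is an isomorphism.
\end{lem}
\begin{proof}
Suppose first that $n=9$. Since $\sigma_i^m=1$ on $M$, an element of $M[1/m]$ killed by a power of $\sigma_i-1$ is fixed by $\sigma_i$. By (\ref{unipotent}), $B_9$ fixes $\tau_1$ and $\tau_2$ in $M[1/m]$, and hence the whole image of $\BI_9$. By lemma \ref{nine}(ii) it acts trivially on the quotient by this image. Thus $(\sigma_i-1)^2=0$ on $M[1/m]$, and the action is trivial. We conclude by lemma \ref{nine}(i).

For general $n$, the classes $\tau_1$, $\tau_2$ and $[\sigma_1^m]$ are therefore fixed in $M[1/m]$ by $\sigma_1,\dots,\sigma_8$. They are clearly fixed by the other generators. By theorem \ref{known}(ii) and (iii) they span $M[1/m]$, which is thus a quotient of the corresponding group for nine strands.
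\end{proof}

\begin{lem}\label{triple}
The $\Z'$-module $A_1$ is generated by $r$ elements, and $A_1\cap\ker\eps$ is killed by $m$.
\end{lem}
\begin{proof}
For $|S|=4$, let $A_S$ be the span of the $\tau(c)$ for the $3$-curves $c\subset D_S$. In the notation of remark \ref{convex}(ii), consider the function $\tau(x+\alpha z,y+\beta z)$. By proposition \ref{poly}(ii) and (iii), its second difference in $\beta$ is
$$q(x+\alpha z,z/2)=q(z/2,x+\alpha z)=q(z/2,x),$$
a constant. Likewise its second difference in $\alpha$ is constant. So all its values are combinations of these two constants and of the values at the four triangles. Hence $A_S$ is generated by the four triangles and two more elements, and $\sum_SA_S$ is generated by $\binom n3+2\binom n4=r$ elements.

To see that $\sum_SA_S=A_1$, we show that this sum is stable under $\sigma_i^{\pm1}$. Put $\Delta=\sigma_i+\sigma_i^{-1}-2$ and $v=e_i-e_{i+1}$. By remark \ref{convex}(i), it suffices to show that $\Delta\tau(c)$ lies in the sum when $c\subset D_S$ and $S$ contains exactly one point $p$ of $\{i,i+1\}$.

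The kernel of $\langle\,\cdot\,,v\rangle$ on $U_S$ is $U_{S\setminus p}$. Choose a basis $u,w$ of $V_c$ with $u\in U_{S\setminus p}$, and put $k=\langle w,v\rangle$. Then
$$\Delta\tau(c)=k^2q(u,v/2)=k^2q(v/2,u).$$
The quadratic form $q(v/2,\cdot)$ on the plane $U_{S\setminus p}$ takes its values in the span of its values at the three sides $e_j-e_l$ of the triangle $S\setminus p$. By the same formula, the value at $e_j-e_l$ is $\Delta\tau(c_{\{p,j,l\}})$. This belongs to $A_{\{i,i+1,j,l\}}$, as required.

Finally, $A_1$ is generated by $\tau_1$ as a $B_n$-module and $\eps(\tau_1)\ne0$. So $A_1\cap\ker\eps=IA_1$, which is generated as a $B_n$-module by $(\sigma_3-1)\tau_1$. This element is killed by $m$, by (\ref{unipotent}) and the computation (\ref{order}).
\end{proof}

\begin{lem}\label{five}
We have $A\cap\ker\eps=IA$, and the order of $A/A_1$ is at most $3^{\binom{n-1}4}$.
\end{lem}
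\begin{proof}
Let $n=9$. The kernel of $\rho$ on $\Gamma$ is $B_9[m^2]$, so by lemma \ref{nine}(ii) the module $A$ is the image of $H_1(B_9[m^2],\Z')$. By lemma \ref{nine}(i) in level $m^2$, $A/IA$ is cyclic, hence isomorphic to $\Z'$ by $\eps$. In particular $3\tau_2-10\tau_1\in IA$. This relation persists for all $n$, and $\tau_1,\tau_2$ generate $A/IA$. So $\eps:A/IA\to\Z'$ is always an isomorphism.

Put $A_2=A/A_1$. Since $\eps(\tau_1)=12$, the group $A_2/IA_2$ has order $3$. It remains to bound $IA_2$, which is spanned by the differences of the classes of $5$-curves.

Let $S=\{i_1<\dots<i_6\}$ and $z=\sum(-1)^je_{i_j}$. The complements of $z$ in $U_S$ are the kernels of the functionals $\ell$ with $\ell(z)=1$. By proposition \ref{poly}(iv), $\tau(\ker\ell)\in A_2$ is an affine function of $\ell$, with differences killed by $3$. This has three consequences in $A_2$.
\begin{itemize}
\item[(a)] $3(\sigma_5-1)\tau_2=0$, so $3$ kills $IA_2$.
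\item[(b)] If $i,i+1\in S$, then $\sigma_i^k\ell$ is an affine function of $k$. So $(\sigma_i+\sigma_i^{-1}-2)\tau(c)=0$ for all $5$-curves $c\subset D_S$.
\item[(c)] $U_{S\setminus i_j}$ is the kernel of $\ell_j=(-1)^je_{i_j}^*$, and $\sum(-1)^j\ell_j=0$ on $U_S$. So $\sum(-1)^j\tau(c_{S\setminus i_j})=0$.
\end{itemize}
By (b) and remark \ref{convex}(i), the class of any $5$-curve is a combination of classes of convex pentagons, with coefficients adding up to $1$. By (c) we need only the $\binom{n-1}4$ pentagons containing the point $1$. So $IA_2$ is generated by $\binom{n-1}4-1$ elements, and we conclude by (a).
\end{proof}

\section{Comparison between braids and hyperelliptic mapping classes}

Let $g\ge4$ and $n=2g+2$. The radical of $H$ is spanned by $z=\sum(-1)^ie_i$, and $\overline H=H/\Z z$ is the homology of the closed surface of genus $g$ obtained by capping the double cover of $D$. Let $\omega\in\ext^2\overline H$ be the symplectic element. Let $\overline\Lambda$ be the quotient of $\Sym^2(\ext^2\overline H)\otimes\Z'$ by the Pl\"ucker relations and by the multiples of $\omega$.

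The group $\SMod_g$ is the centralizer of the hyperelliptic involution in the mapping class group of this surface, and $\SMod_g[m]$ is the subgroup acting trivially on $\overline H/m\overline H$. We recall a consequence of the Birman-Hilden theorem and of the Birman exact sequence (see \cite[sect. 4.2 and 9.4]{FM}). Let $\delta_i$ be the twist about the convex hull of all the points except $i$, and let $T_\partial$ be the boundary twist. These elements generate the kernel of the map from $B_n$ to the mapping class group of the $n$-marked sphere. Modulo $T_\partial$, this kernel is the fundamental group of the $n$-punctured sphere, with the $\delta_i$ as standard generators. The map $B_n\to\SMod_g$ is onto, kills $T_\partial$, and sends each $\delta_i$ to the involution. So its kernel $\NN$ is generated by $T_\partial$ and the words of even length in the $\delta_i^{\pm1}$. In particular
$$\eps(\NN)=n(n-1)\Z+2(n-1)(n-2)\Z=d_g\Z.$$

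\begin{teo}\label{closed}
For $m$ odd and $g\ge4$,
$$H_1(\SMod_g[m],\Z)\cong \Z/md_g\Z\oplus(\Z/m\Z)^{\frac{g^2(4g^2-1)}{3}+2g-1}.$$
\end{teo}
\begin{proof}
Let $\UU\subset\Sp(E)$ be the Heisenberg group of the elements that fix $z$ and act trivially on $\overline H$. Such an element acts on $H$ as $u\mapsto u+\ell(u)z$ with $\ell\in\overline H^*$. This makes $\UU$ an extension of $\overline H^*$ by the group of transvections along $z$.

The twist $\delta_i$ acts on $H$ as $u\mapsto-u+2\ell_i(u)z$, where $\ell_i=(-1)^ie_i^*$, and the differences of the $\ell_i$ generate $\overline H^*$. So $\NN$ acts through $\UU$ and maps onto $2\overline H^*$. Moreover $T_\partial$ acts as the square of the transvection along $z$. Hence $\NN$ maps onto $\UU(\Z/k\Z)$ for every odd $k$. It follows that $\Gamma\to\SMod_g[m]$ is onto, and
$$H_1(\SMod_g[m],\Z)=M/K,$$
where $K$ is the image of $\NN\cap\Gamma$.

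The index of $\NN\cap\Gamma$ in $\NN$ is odd, and so is the order of $T$. Thus $M/K$ is finite and has the same $2$-primary part as $\Z/d_g\Z$. From now on we invert $2$.

Let $K_0\subset A$ be the span of the image of $\NN\cap\BI_n$. By lemma \ref{kernel}, $K_0$ is the image of $\ker(\Lambda\to\overline\Lambda)$. The formula for $\eps$ shows that $\eps$ kills the multiples of the $z\wedge u$, and that it takes the value $4(2g+1)\langle a,b\rangle$ on a lift of $\omega\,(a\wedge b)$. Hence
$$\eps(K_0)=(2g+1)\Z'=\eps(K).$$
Since $mT=0$, it follows that $mK=mK_0$.

The group $(\NN\cap\Gamma)/(\NN\cap\BI_n)$ is an extension of $\Z^{2g}$ by $\Z$. So $K/K_0$ is an $R$-module with $2g+1$ generators. As $\NN$ maps onto $\UU(\Z/m^2\Z)$, the map $\rho$ sends $K/K_0$ onto $z\cdot(H/mH)\cong R^{2g+1}$. So it is injective on $K/K_0$, that is $K\cap A=K_0$. By theorem \ref{main} we get an exact sequence
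$$0\to A/K_0\to M/K\to\Sym^2(\overline H/m\overline H)\to0.$$
It splits, because by (\ref{torsion}) the $R$-module $T$ maps onto the last term, which is free of rank $g(2g+1)$.

Finally $A/K_0=\overline\Lambda/m\overline\Lambda_0$, where $\overline\Lambda_0$ is the image of $\Lambda_0$, and $\overline\Lambda/\overline\Lambda_0\cong\Z/(2g+1)\Z$. By lemma \ref{kernel}, $\overline\Lambda$ is free of rank $\bar r=g^2(4g^2-1)/3-g(2g-1)$. By the theorem on elementary divisors,
$$A/K_0\cong\Z/m(2g+1)\Z\oplus R^{\,\bar r-1}.$$
Adding the $2$-primary part and $R^{g(2g+1)}$ gives the result.
\end{proof}

\begin{lem}\label{kernel}
The span $K_0$ of the image of $\NN\cap\BI_n$ in $A$ is the image of $\ker(\Lambda\to\overline\Lambda)$. The module $\overline\Lambda$ is free over $\Z'$ of rank $g^2(4g^2-1)/3-g(2g-1)$.
\end{lem}
\begin{proof}
Modulo $T_\partial$ and the conjugates of the $\delta_i^2$, the group $\NN$ is the fundamental group of the closed surface of genus $g$. Killing also the conjugates of the $(\delta_i\delta_j\delta_k)^2$ makes it abelian; one ordering of each triple is enough for this. All these elements act trivially on $H$. The resulting abelian group has $2g$ generators and maps onto $2\overline H^*$, so it is isomorphic to $2\overline H^*$.

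For a suitable ordering, $\delta_i\delta_j\delta_k$ pushes the boundary along a simple loop around three points. So modulo $T_\partial$ it equals $T_{c'}T_c^{-1}$, where the $3$-curve $c$ and the $(n-3)$-curve $c'$ bound disjoint discs. The twist $T_\partial$ is central and no nontrivial power of it lies in $\BI_n$. Therefore $\NN\cap\BI_n$ is generated by the conjugates of the elements $T_{c'}^2T_c^{-2}$ and of the $T_d^2$, where $d$ is an $(n-1)$-curve. By theorem \ref{main}(i), $K_0$ is the image of the $B_n$-submodule $\Lambda'\subset\Lambda$ generated by the $\omega_c^2-\omega_{c'}^2$ and the $\omega_d^2$. Both $\omega_c+\omega_{c'}$ and $\omega_d$ lift $\omega$, so $\Lambda'$ maps to zero in $\overline\Lambda$.

By theorem \ref{known}(iii), $\Lambda'$ is stable under the squares of all transvections of $H$. A transvection is unipotent on $\Lambda$, hence it is a polynomial in its square with coefficients in $\Z'$. So $\Lambda'$ is stable under all transvections, and these generate the isometries of $H$ fixing $z$. Thus, for every orthogonal splitting $H=P\oplus P'\oplus\Z z$ with $P$ of rank $2$, the module $\Lambda'$ contains $\omega_P^2-\omega_{P'}^2$ and $\tilde\omega^2$, where $\tilde\omega=\omega_P+\omega_{P'}$. So it contains $\omega_P\tilde\omega$ and $\omega_{P'}\tilde\omega$.

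Changing the lifts $P$ and $P'$ of their images in $\overline H$ adds to $\tilde\omega$ an arbitrary $z\wedge u$. From $\tilde\omega^2$ we get that $\Lambda'$ contains all the $\tilde\omega\,(z\wedge u)$ and $(z\wedge u)(z\wedge u')$. Changing only $P'$ gives $\omega_P(z\wedge u)$ for $u\in P'$. Changing only $P$ gives $\omega_{P'}(z\wedge u)$, and hence $\omega_P(z\wedge u)$, for $u\in P$. The elements $\omega_P$ span the second exterior power of a fixed complement of $z$. So $\Lambda'$ is the whole kernel of $\Lambda\to\overline\Lambda$.

Before dividing by the multiples of $\omega$, we have a free module of rank $\binom{2g+1}3+2\binom{2g+1}4=g^2(4g^2-1)/3$. It remains to see that multiplication by $\omega$ is injective on $\ext^2\overline H$ modulo every odd prime. Take a symplectic basis $a_i,b_i$ and suppose that $\omega\alpha=0$. Given two basis vectors $u,v$, choose $k$ with $a_k,b_k\notin\{u,v\}$ and look at the component of multidegree $a_kb_kuv$. If $\langle u,v\rangle=0$, it shows that the coefficient of $u\wedge v$ in $\alpha$ vanishes. For the coefficients $\alpha_j$ of $a_j\wedge b_j$ it gives $\alpha_j+\alpha_k=0$ for all $j\ne k$. So these vanish too.
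\end{proof}

\section{Application}

Let $\HH_g[m]$ be the moduli stack of complex hyperelliptic curves $C$ of genus $g$ with a symplectic basis of $H_1(C,\Z/m\Z)$. It is smooth, it is connected by theorem \ref{known}(i), and its fundamental group is $\SMod_g[m]$. For $m=1$ we get the stack $\HH_g$, whose Picard group is cyclic of order $d_g$ by \cite{AV}.

\begin{cor}\label{pic}
For $m$ odd and $g\ge4$, the torsion subgroup of $\Pic(\HH_g[m])$ is isomorphic to
$$\Z/md_g\Z\oplus(\Z/m\Z)^{\frac{g^2(4g^2-1)}{3}+2g-1}.$$
Pull-back identifies $\Pic(\HH_g)$ with the group of $m$-th powers of torsion line bundles on $\HH_g[m]$.
\end{cor}
\begin{proof}
A non-constant invertible regular function gives a nonzero class in $H^1(\HH_g[m],\Z)$, and this group vanishes by theorem \ref{closed}. So the invertible functions are constant. The Kummer sequence then identifies the torsion of the Picard group with the character group of $\overline M=H_1(\SMod_g[m],\Z)$, compatibly with pull-back. This gives the first assertion.

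The map $\overline M\to H_1(\SMod_g,\Z)=\Z/d_g\Z$ is induced by $\eps$, so it is onto. We saw in the proof of theorem \ref{closed} that $\eps(K)=d_g\Z$, both at $2$ and away from $2$. Hence the kernel of this map is the image of $T$, which is killed by $m$. By theorem \ref{closed}, the $m$-torsion subgroup of $\overline M$ also has index $d_g$, so it equals this kernel. The characters that vanish on it are exactly the $m$-th powers.
\end{proof}

\end{document}
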